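\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Nadd}{\mathbb{N}_0}
\newcommand{\Nmult}{\mathbb{N}_{>0}}
\newcommand{\pc}{\langle p^c\rangle}
\newcommand{\An}{\mathbf{An}}
\newcommand{\DZ}{\mathcal{D}(\Z)}
\newcommand{\CRan}{\mathbf{CR}^{\mathrm{an}}}
\newcommand{\CRFp}{\mathbf{CR}^{\mathrm{an}}_{\Fp}}
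\newcommand{\lCR}{\lambda\mathbf{CR}}
\newcommand{\lPoly}{\lambda\mathbf{Poly}}
\newcommand{\lCRan}{\lambda\CRan}
\newcommand{\lpCRan}{\lambda_p\CRan}
\newcommand{\dCRan}{\delta_p\CRan}
\newcommand{\psiCRan}{\psi\CRan}
\newcommand{\Fr}{\mathrm{Fr}_p}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ani}{Ani}

\begin{document}

\title{Animated $\lambda$-rings, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H\"ubner's theorem that the animation of the category of $\lambda$-rings is the $\infty$-category of animated rings with coherently compatible Frobenius lifts. We construct the free object as a derived tensor product with one factor for each prime, and obtain its universal property by pasting pullback squares. The only facts about $\lambda$-rings that enter are Wilkerson's criterion and the torsion-freeness of free $\lambda$-rings.
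\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A torsion-free $\lambda$-ring is the same thing as a torsion-free ring with commuting Frobenius lifts at all primes. H\"ubner \cite{Hub} showed that the restriction on torsion disappears once the Frobenius congruences are read in the derived sense. Let $\Nmult$ be the multiplicative monoid of positive integers and $\pc$ its submonoid of integers prime to $p$. For an animated ring $A$, put $A/p=A\otimes^L_\Z\Fp$.

\begin{definition}[{\cite[6.2]{Hub}}]\label{def:lambda}
The $\infty$-category $\lCRan$ of animated $\lambda$-rings is the pullback
\[\begin{tikzcd}[column sep=4em]
\lCRan \ar[r] \ar[d] & \prod_p(\CRFp)^{B\pc} \ar[d,"\prod_p\Fr"]\\
(\CRan)^{B\Nmult} \ar[r,"{((-)/p)_p}"] & \prod_p(\CRFp)^{B\Nmult}.
\end{tikzcd}\]
The functor $\Fr$ extends an action of $\pc$ to $\Nmult=p^{\Nadd}\times\pc$ by letting $p$ act as the Frobenius.
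\end{definition}

An object thus consists of an animated ring $A$, an action $n\mapsto\phi^n$ of $\Nmult$, and, for each $p$, a $\pc$-equivariant homotopy from $\phi^p$ to the Frobenius on $A/p$. The purpose of this note is a short proof of the main theorem of \cite{Hub}:

\begin{theorem}[{\cite[8.10]{Hub}}; Theorem~\ref{thm:main} below]\label{thm:intro}
There is an equivalence $\Ani(\lCR)\simeq\lCRan$, where $\lCR$ is the category of ordinary $\lambda$-rings.
\end{theorem}

\subsection*{How does the proof work?}

The point is to show that $\lCRan$ has a free object on one generator which is discrete and torsion-free. We build this object directly. Let $\Psi$ be the free animated ring with an $\Nmult$-action, and let $\Lambda_p$ be the free object when the Frobenius homotopy is required at the single prime $p$. Both are explicit polynomial rings, and the natural map $\Psi\to\Lambda_p$ becomes an isomorphism after inverting $p$. Set
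\[
\Lambda=\Lambda_2\otimes^L_\Psi\Lambda_3\otimes^L_\Psi\Lambda_5\otimes^L_\Psi\cdots.
\]
After localising at $p$, all factors other than $\Lambda_p$ drop out. This has two consequences. First, $\Lambda$ is discrete and torsion-free. Second, $\Lambda/p\simeq\Lambda_p/p$, so the Frobenius datum at $p$ in a map out of $\Lambda$ involves only the factor $\Lambda_p$. The problem of mapping out of $\Lambda$ therefore splits into one problem for each prime, and each of these is solved by the universal property of $\Lambda_p$.

\subsection*{What is simpler than before?}

The proof in \cite{Hub} starts from the classical free $\lambda$-ring and decomposes the \emph{target} of a map out of it. It determines the $\infty$-categories of animated $\lambda$-algebras over $\Z_{(p)}$ and $\Q$, proves a fracture square in $\lCRan$, and matches the local free objects with Joyal's explicit presentation of the free $\lambda$-ring. It also uses the description of arbitrary $\lambda$-rings by $\delta$-structures due to Joyal and Rezk \cite{Joy,Rezk}. Decomposing the \emph{source} makes all of these steps unnecessary. We never form a limit in $\lCRan$, and we never compute in the classical free $\lambda$-ring. In the one-prime case, a single application of the Yoneda lemma (Lemma~\ref{lem:omega}) replaces the explicit homotopies of \cite[Section~3]{Hub}.

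Antieau, H\"ubner, Kubrak and Nuiten \cite[Section~7.3]{AHKN} have since extended the theorem to non-connective derived rings through a theory of derived plethories. They refer to \cite{Hub} for the animated case, which is the one treated here.

\subsection*{Which ideas come from earlier work?}

The free animated $\delta$-ring was determined by Bhatt and Lurie \cite[A.19]{BL}. We include a proof in Section~\ref{sec:delta}; it condenses the arguments of \cite[Appendix~A]{BL} and \cite[2.10, 5.2]{Hub}, and uses the fibre product description of length two Witt vectors from \cite[Remark~2.5]{BS}. The reduction of the theorem to the free object is also taken from \cite{BL,Hub}. Observation~\ref{obs:formal} is essentially \cite[6.5]{Hub}, and the $p$-localisation of $\Lambda_p$ appears in \cite[8.2]{Hub}.

Working with $\Psi$ and with torsion-free rings follows Borger \cite[Section~1]{Bor}. That integrality can be imposed separately at each prime is familiar from Dwork's lemma \cite[Lemma~1.1]{Hes}. The closest precedent we know for our gluing argument is Szafarczyk's construction of cofree $\hat\delta$-rings as a pullback over all primes \cite[2.1.8]{Sza}, which rests on a dual cancellation of mapping spaces. Our contribution is to construct the free animated $\lambda$-ring as the tensor product above and to deduce Theorem~\ref{thm:intro} from it.

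\subsection{Organisation of the paper}

Section~\ref{sec:formal} records formal consequences of the definitions. Section~\ref{sec:delta} treats a single Frobenius lift. In Section~\ref{sec:lambda} we glue the primes and prove the theorem. No result of \cite{BL} or \cite{Hub} is assumed.

\subsection{Background and Notation}

We write $\An$ for the $\infty$-category of anima, $\CRan$ for animated rings and $\CRFp$ for animated $\Fp$-algebras, and we use their basic properties from \cite[Section~25.1]{SAG}. In particular, the underlying anima $[A]=\Map(\Z[x],A)$ and the underlying complex in $\DZ_{\geq0}$ define conservative functors on $\CRan$ that preserve limits and sifted colimits. Every animated ring is a sifted colimit of finitely generated polynomial rings. The Frobenius of polynomial $\Fp$-algebras extends by sifted colimits to a natural endomorphism $\Fr$ of all animated $\Fp$-algebras, which is the usual one on discrete algebras. We denote the reduction map by $\red\colon A\to A/p$.

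For a monoid $M$ and an $\infty$-category $\mathcal C$, put $\mathcal C^{BM}=\Fun(BM,\mathcal C)$. If $\mathcal C$ is cocomplete, then colimits in $\mathcal C^{BM}$ are computed in $\mathcal C$. Moreover, the functor $\mathcal C^{BM}\to\mathcal C$ has the left adjoint $C\mapsto\coprod_M C$, where $M$ translates the summands.

\begin{notation}
Consider one of the $\infty$-categories of animated rings with extra structure that appear below. An object is \emph{flat} if its underlying animated ring is discrete and torsion-free. An object $A$ is \emph{free on} $a\in[A]$ if evaluation at $a$ is an equivalence $\Map(A,B)\to[B]$ for every object $B$.
\end{notation}

Let $\lPoly\subseteq\lCR$ be the full subcategory of free $\lambda$-rings $\lambda\{x_1,\dots,x_n\}$, $n\geq 0$. The animation $\Ani(\lCR)$ is the $\infty$-category $\mathcal P_\Sigma(\lPoly)$ of functors $\lPoly^{\mathrm{op}}\to\An$ that preserve finite products. We need two classical facts about ordinary $\lambda$-rings.

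\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \emph{(Wilkerson \cite[Proposition~1.2]{Wil}.)} The Adams operations identify the category of torsion-free $\lambda$-rings with the category of torsion-free rings $A$ with an $\Nmult$-action such that $\phi^p(a)\equiv a^p \pmod p$ for all $a\in A$ and all primes $p$.
\item \emph{(\cite[\S2]{AT}.)} The ring $\lambda\{x_1,\dots,x_n\}$ is the polynomial ring over $\Z$ on the elements $\lambda^i(x_j)$, $i\geq1$. In particular, it is torsion-free.
\end{enumerate}
\end{theorem}

\section{Animated $\delta$-rings and $\lambda$-rings}\label{sec:formal}

We abbreviate $\psiCRan=(\CRan)^{B\Nmult}$ and begin by separating the primes in Definition~\ref{def:lambda}.

\begin{definition}[One prime]\label{def:oneprime}
For a prime $p$, define $\dCRan$ and $\lpCRan$ by the pullback squares
\[
\begin{tikzcd}
\dCRan \ar[r]\ar[d] & \CRFp \ar[d,"\Fr"]\\
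(\CRan)^{B\Nadd} \ar[r,"(-)/p"] & (\CRFp)^{B\Nadd}
\end{tikzcd}
\qquad
\begin{tikzcd}
\lpCRan \ar[r]\ar[d] & (\CRFp)^{B\pc} \ar[d,"\Fr"]\\
\psiCRan \ar[r,"(-)/p"] & (\CRFp)^{B\Nmult}.
\end{tikzcd}
\]
Objects of $\dCRan$ are called animated $\delta$-rings. We write $\Map_\delta$, $\Map_\psi$, $\Map_{\lambda_p}$ and $\Map_\lambda$ for the mapping spaces in $\dCRan$, $\psiCRan$, $\lpCRan$ and $\lCRan$.
\end{definition}

\begin{observation}\label{obs:formal}\leavevmode
\begin{enumerate}
\item Applying $\Fun(B\pc,-)$ to the left square gives the right square. Hence
\[\lpCRan\simeq(\dCRan)^{B\pc}.\]
\item The bottom functor in Definition~\ref{def:lambda} factors through the diagonal of $\psiCRan$. By the pasting law,
\[\lCRan\simeq\psiCRan\times_{\prod_p\psiCRan}\prod\nolimits_p\lpCRan.\]
\item The functors $\Fr$ do not change underlying algebras, so they are conservative and preserve colimits. The functors $(-)/p$ preserve colimits as well. Hence $\dCRan$, $\lpCRan$ and $\lCRan$ are presentable \cite[5.5.3.13]{HTT}, and their forgetful functors to $\CRan$ are conservative and preserve colimits.
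\end{enumerate}
\end{observation}

\begin{lemma}[Flat objects]\label{lem:flat}
The forgetful functors
\[
\dCRan\to(\CRan)^{B\Nadd},\qquad \lpCRan\to\psiCRan,\qquad \lCRan\to\psiCRan
\]
are fully faithful on flat objects. A flat object of the target lies in the essential image if and only if $p$ acts by a lift of Frobenius (in the last case, for every $p$). Here we identify $\Nadd$ with $p^{\Nadd}$ in the first case.
\end{lemma}

\begin{proof}
If $A$ is flat, then $A/p$ is discrete. The flat objects therefore form the pullback obtained by restricting to flat rings in the lower left corner and to discrete $\Fp$-algebras in the right column. These are ordinary categories. Every map of discrete $\Fp$-algebras commutes with the Frobenius, so the restricted functor $\Fr$ is fully faithful, and its image consists of the algebras on which $p$ acts as the Frobenius. The claim follows by base change.
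\end{proof}

\section{Free animated $\delta$-rings}\label{sec:delta}

In this section $p$ is fixed, and we write $\bar f$ for the reduction of a map $f$ modulo $p$. An animated $\delta$-ring is then an animated ring $B$ with an endomorphism $\phi_B$ and a homotopy $h_B\colon\bar\phi_B\simeq\Fr$.

\begin{construction}
For an animated ring $B$, form the pullback
\[\begin{tikzcd}[column sep=4em]
W(B) \ar[r]\ar[d,"\pi"'] & B \ar[d,"\red"]\\
B \ar[r,"\Fr\circ\red"] & B/p
\end{tikzcd}\]
in $\CRan$. If $B$ is flat, $W(B)$ is the ordinary ring of pairs $(a,c)\in B^2$ with $c\equiv a^p\pmod p$. If $B$ is an animated $\delta$-ring, the triple $(\id,\phi_B,h_B)$ defines a section $s_B\colon B\to W(B)$ of $\pi$.
\end{construction}

\begin{lemma}\label{lem:omega}
There is an equivalence $\omega_B\colon[B]\times[B]\to[W(B)]$, natural in $B\in\CRan$, with $[\pi]\circ\omega_B\simeq\pr_1$. For flat $B$ it is given by $(a,b)\mapsto(a,a^p+pb)$.
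\end{lemma}

\begin{proof}
By the Yoneda lemma, the element $(x,x^p+py)$ of $W(\Z[x,y])$ defines a natural map $\omega_B$ with $[\pi]\circ\omega_B\simeq\pr_1$. For flat $B$ it is given by the stated formula, and hence is a bijection. Since $\red$ is surjective on $\pi_0$, the square defining $W(B)$ is also a pullback in the stable $\infty$-category $\DZ$. It follows that $W$ preserves sifted colimits. So the source and target of $\omega$ both preserve sifted colimits, and $\omega$ is an equivalence on polynomial rings. It is therefore an equivalence for all $B$.
\end{proof}

\begin{lemma}[Mapping spaces]\label{lem:maps}
Let $A$ and $B$ be animated $\delta$-rings and put $X=\Map_{\CRan}(A,B)$. Then $\Map_\delta(A,B)$ is the equaliser in $\An_{/X}$ of the two sections
\[
f\mapsto W(f)\circ s_A\qquad\text{and}\qquad f\mapsto s_B\circ f
\]
of the map $\pi_*\colon\Map_{\CRan}(A,W(B))\to X$.
\end{lemma}

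\begin{proof}
Put $Y=\Map_{\CRFp}(A/p,B/p)\simeq\Map_{\CRan}(A,B/p)$. A mapping space in $\mathcal C^{B\Nadd}$ is the equaliser of precomposition and postcomposition with the given endomorphisms. Definition~\ref{def:oneprime} thus gives
\[
\Map_\delta(A,B)\simeq\Eq(X\rightrightarrows X)\times_{\Eq(Y\rightrightarrows Y)}Y.
\]
This space maps to $X\times_YY\simeq X$. Its fibre over $f$ is the space of paths $\sigma\colon f\phi_A\simeq\phi_Bf$ in $X$ together with a filler of the square
\[\begin{tikzcd}
\bar f\circ\bar\phi_A \ar[r,"\bar\sigma"]\ar[d,"\bar fh_A"'] & \bar\phi_B\circ\bar f \ar[d,"h_B\bar f"]\\
\bar f\circ\Fr \ar[r,"\nu_f"] & \Fr\circ\bar f
\end{tikzcd}\]
in $Y$, where $\nu_f$ expresses the naturality of the Frobenius. Equivalently, it is the space of paths in $X\times_Y\{\Fr\circ\bar f\}$ from $(f\phi_A,\ \nu_f\cdot\bar fh_A)$ to $(\phi_Bf,\ h_B\bar f)$. By the definition of $W$, the space $X\times_Y\{\Fr\circ\bar f\}$ is the fibre of $\pi_*$ over $f$, and these two points are $W(f)\circ s_A$ and $s_B\circ f$. All identifications are natural in $f\in X$.
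\end{proof}

Let $D=\Z[x_0,x_1,\dots]$ with the Frobenius lift $\phi(x_i)=x_i^p+px_{i+1}$. By Lemma~\ref{lem:flat}, this is an animated $\delta$-ring.

\begin{proposition}[{Free animated $\delta$-rings, \cite[A.19]{BL}}]\label{prop:delta}
The object $D\in\dCRan$ is free on $x_0$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:maps} with $A=D$. Evaluation at the variables identifies $X$ with $\prod_{i\geq0}[B]$, by $f\mapsto(b_i)=(f(x_i))$. Together with Lemma~\ref{lem:omega}, it also gives an equivalence
\[
\Map_{\CRan}(D,W(B))\simeq\prod\nolimits_{i\geq0}[W(B)]\simeq X\times\prod\nolimits_{i\geq0}[B]
\]
over $X$. Our two sections thus become maps $X\to\prod_{i\geq0}[B]$, and $\Map_\delta(D,B)$ is their equaliser.

In the set $[W(D)]$ we have $s_D(x_i)=\omega_D(x_i,x_{i+1})$. By naturality of $\omega$, the first map is therefore $(b_i)\mapsto(b_{i+1})$. The second is $(b_i)\mapsto(\delta(b_i))$, where $\delta=\pr_2\circ\omega_B^{-1}\circ[s_B]$. The equaliser is $\lim_nE_n$, where $E_n$ is the space of points $b_0,\dots,b_n\in[B]$ together with paths $b_{i+1}\simeq\delta(b_i)$ for $i<n$. A fibre of $E_{n+1}\to E_n$ is the space of points equipped with a path to $\delta(b_n)$, which is contractible. Hence $\lim_nE_n\to E_0=[B]$ is an equivalence.
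\end{proof}

\section{Free animated $\lambda$-rings}\label{sec:lambda}

We now glue the primes together. Consider the following flat objects of $\psiCRan$:
\begin{align*}
\Psi&=\Z[t_m\mid m\in\Nmult], & \phi^n(t_m)&=t_{nm},\\
\Lambda_p&=\Z[x_{m,i}\mid m\in\pc,\ i\geq0], & \phi^n(x_{m,i})&=x_{nm,i}\quad\text{for }n\in\pc,\\
&& \phi^p(x_{m,i})&=x_{m,i}^p+px_{m,i+1}.
\end{align*}
By Lemma~\ref{lem:flat} we may regard $\Lambda_p$ as an object of $\lpCRan$. Let $u_p\colon\Psi\to\Lambda_p$ be the equivariant map with $u_p(t_1)=x_{1,0}$.

\begin{lemma}\label{lem:pieces}\leavevmode
\begin{enumerate}
\item The object $\Psi\in\psiCRan$ is free on $t_1$, and $\Lambda_p\in\lpCRan$ is free on $x_{1,0}$.
\item The map $u_p$ becomes an isomorphism after inverting $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $\Psi=\coprod_{\Nmult}\Z[x]$ is the value on $\Z[x]$ of the left adjoint to $\psiCRan\to\CRan$. Likewise, by Observation~\ref{obs:formal} and Lemma~\ref{lem:flat}, $\Lambda_p=\coprod_{\pc}D$ is the value on $D$ of the left adjoint to $\lpCRan\simeq(\dCRan)^{B\pc}\to\dCRan$. So (1) follows from Proposition~\ref{prop:delta}. For $m\in\pc$, induction on $i$ shows that
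\[
u_p(t_{mp^i})=(\phi^p)^i(x_{m,0})\in p^ix_{m,i}+\Z[x_{m,0},\dots,x_{m,i-1}].
\]
Over $\Z[1/p]$ this triangular change of variables is invertible, which proves (2).
\end{proof}

\begin{construction}\label{con:Lambda}
Let $\Lambda$ be the coproduct of the objects $u_p\colon\Psi\to\Lambda_p$ of $(\psiCRan)_{\Psi/}$, taken over all primes $p$. Write $v_p\colon\Lambda_p\to\Lambda$ for the canonical maps and $x\in[\Lambda]$ for the image of $t_1$.
\end{construction}

\begin{lemma}\label{lem:local}
The object $\Lambda$ is flat, and $v_p$ induces an equivalence $\Lambda_p/p\simeq\Lambda/p$ for every $p$. Consequently $\Lambda$ lifts uniquely to $\lCRan$, and $v_p$ lifts uniquely to a map in $\lpCRan$.
\end{lemma}

\begin{proof}
Forgetting the action and extending scalars both preserve colimits. So $\Lambda\otimes^L\Z_{(p)}$ is the coproduct of the $\Lambda_q\otimes\Z_{(p)}$, over all primes $q$, in animated rings under $\Psi\otimes\Z_{(p)}$. For $q\neq p$ these are initial objects, by Lemma~\ref{lem:pieces}(2). Hence $v_p$ induces an equivalence
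\[
\Lambda_p\otimes\Z_{(p)}\simeq\Lambda\otimes^L\Z_{(p)}.
\]
The left side is discrete and torsion-free. As this holds for every $p$, the groups $\pi_i\Lambda$ for $i>0$ and the torsion subgroup of $\pi_0\Lambda$ vanish. Reducing the equivalence modulo $p$ gives $\Lambda_p/p\simeq\Lambda/p$, so $\phi^p$ lifts the Frobenius on $\Lambda$ because it does so on $\Lambda_p$. Now apply Lemma~\ref{lem:flat}.
\end{proof}

\begin{proposition}[Free animated $\lambda$-rings]\label{prop:lambda}
The object $\Lambda\in\lCRan$ is free on $x$.
\end{proposition}

\begin{proof}
For $B\in\lCRan$, consider the commutative diagram
\[\begin{tikzcd}
\Map_\lambda(\Lambda,B) \ar[r]\ar[d] & \prod_p\Map_{\lambda_p}(\Lambda,B) \ar[r,"v_p^*"]\ar[d] & \prod_p\Map_{\lambda_p}(\Lambda_p,B) \ar[d]\\
\Map_\psi(\Lambda,B) \ar[r,"\Delta"]\ar[d] & \prod_p\Map_\psi(\Lambda,B) \ar[r,"v_p^*"] & \prod_p\Map_\psi(\Lambda_p,B) \ar[d,"u_p^*"]\\
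\Map_\psi(\Psi,B) \ar[rr,"\Delta"] && \prod_p\Map_\psi(\Psi,B).
\end{tikzcd}\]
The upper left square is a pullback by Observation~\ref{obs:formal}(2). The lower rectangle is a pullback by the definition of $\Lambda$.

The upper right square is a pullback too. Indeed, by Definition~\ref{def:oneprime} the map $\Map_{\lambda_p}(A,B)\to\Map_\psi(A,B)$ is, naturally in $A\in\lpCRan$, a base change of
\[
\Map_{(\CRFp)^{B\pc}}(A/p,B/p)\longrightarrow\Map_{(\CRFp)^{B\Nmult}}(A/p,B/p).
\]
By Lemma~\ref{lem:local}, $v_p$ induces an equivalence on both of these spaces, so the pasting law applies.

It follows that the outer rectangle is a pullback. By Lemma~\ref{lem:pieces}(1), we have $\Map_\psi(\Psi,B)\simeq[B]$ and the composite of the right column is an equivalence. Hence so is the composite of the left column, which is evaluation at $x$.
\end{proof}

\begin{theorem}[Animation]\label{thm:main}
Equipping a free $\lambda$-ring with its Adams operations defines a functor $\lPoly\to\lCRan$. Its sifted colimit preserving extension is an equivalence
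\[
\Phi\colon\Ani(\lCR)\longrightarrow\lCRan,
\]
compatible with the forgetful functors to $\CRan$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flat} and Theorem~\ref{thm:classical}(1), the flat objects of $\lCRan$ form the category of torsion-free $\lambda$-rings. By Theorem~\ref{thm:classical}(2), this contains $\lPoly$ as a full subcategory.

The $n$-fold coproduct $\Lambda^{\otimes n}$ in $\lCRan$ is computed on underlying animated rings, so it is flat. By Proposition~\ref{prop:lambda}, it corepresents $B\mapsto[B]^n$. On flat objects this functor is also corepresented by $\lambda\{x_1,\dots,x_n\}$, and hence
\[
\lambda\{x_1,\dots,x_n\}\simeq\Lambda^{\otimes n}.
\]
So $\lPoly$ is the full subcategory of $\lCRan$ on the finite coproducts of $\Lambda$. These objects are compact projective, because $B\mapsto[B]^n$ preserves sifted colimits by Observation~\ref{obs:formal}(3).

Since $\lPoly\to\lCRan$ preserves finite coproducts, $\Phi$ preserves all colimits \cite[5.5.8.15]{HTT}. Since it is fully faithful with compact projective values, $\Phi$ is fully faithful \cite[5.5.8.22]{HTT}. The right adjoint of $\Phi$ sends $B$ to the functor $\Map_\lambda(-,B)$ on $\lPoly$. Its value on $\lambda\{x\}$ is $[B]$, so the right adjoint is conservative. A fully faithful functor with a conservative right adjoint is an equivalence. Finally, the two functors $\Ani(\lCR)\to\CRan$ in question preserve sifted colimits and agree on $\lPoly$, so they agree.
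\end{proof}

\begin{corollary}[{\cite[8.13]{Hub}}]
The animated $\lambda$-rings whose underlying animated ring is discrete form a category equivalent to $\lCR$.
\end{corollary}

\begin{proof}
Under Theorem~\ref{thm:main}, they correspond to the finite product preserving functors $\lPoly^{\mathrm{op}}\to\An$ with discrete value on $\lambda\{x\}$. These are exactly the set-valued ones, that is, the ordinary $\lambda$-rings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKN} B.~Antieau, E.~H\"ubner, D.~Kubrak and J.~Nuiten, \emph{Derived plethystic algebra}, arXiv:2610.12839, 2026.

\bibitem{AT} M.~F.~Atiyah and D.~O.~Tall, \emph{Group representations, $\lambda$-rings and the $J$-homomorphism}, Topology \textbf{8} (1969), 253--297.

\bibitem{BL} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124, 2022.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

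\bibitem{Bor} J.~Borger, \emph{The basic geometry of Witt vectors, I: The affine case}, Algebra Number Theory \textbf{5} (2011), 231--285.

\bibitem{Hes} L.~Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. \textbf{214} (2015), 135--207.

\bibitem{Hub} E.~H\"ubner, \emph{Animated $\lambda$-rings and Frobenius lifts}, arXiv:2404.15040, 2024.

\bibitem{Joy} A.~Joyal, \emph{$\delta$-anneaux et $\lambda$-anneaux}, C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 227--232.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, preprint, 2018.

\bibitem{Rezk} C.~Rezk, \emph{Etale extensions of $\lambda$-rings}, preprint, \url{https://rezk.web.illinois.edu/etale-lambda.pdf}.

\bibitem{Sza} R.~Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853, 2026.

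\bibitem{Wil} C.~Wilkerson, \emph{Lambda-rings, binomial domains, and vector bundles over $\mathbf{C}P(\infty)$}, Comm. Algebra \textbf{10} (1982), 311--328.

\end{thebibliography}

\end{document}
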